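\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\MS}{\mathrm{MSO}}
\newcommand{\CMS}{\mathrm{CMSO}}
\newcommand{\Creg}{C^2_{\mathrm{reg}}}
\newcommand{\Cb}{{\mathcal{C}_{\mathit{bnd}}}}
\newcommand{\Cu}{{\mathcal{C}_{\mathit{unb}}}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\mfJ}{\mathfrak{J}}
\newcommand{\mfP}{\mathfrak{P}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\gaif}{\mathrm{Gaif}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[MSO finite satisfiability with regular reachability]{Monadic second order finite satisfiability with regular reachability beyond bounded tree-width}
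\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotek, Veith and Zuleger decided finite satisfiability for the conjunction of a monadic second order sentence, read on a reduct of bounded tree-width, with a sentence of the two-variable logic with counting $C^2$. We show that the second conjunct may also speak about reachability along all relations of the structure. The following problem is decidable:
\begin{quote}
\textbf{Input:} A number $k$, a sentence $\alpha$ of counting monadic second order logic, and a sentence $\beta$ of $C^2$ extended by modulo counting and by arbitrarily nested regular path modalities.

\textbf{Output:} Does $\alpha\land\beta$ have a finite model in which the relations of $\alpha$ form a structure of tree-width at most $k$?
\end{quote}
It follows that finite satisfiability is decidable for $C^2$ with any number of forests, and for the description logic $\mathcal{ZOIQ}$. We also classify the problem with several monadic second order conjuncts, each with its own tree-width bound: it is decidable exactly when at most one bound exceeds~$1$.
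\end{abstract}

\maketitle

\section{Introduction}

Two quite different restrictions make finite satisfiability decidable. The first restricts the structures. Monadic second order logic ($\MS$) with quantification over sets of edges is decidable on the graphs of tree-width at most $k$~\cite{Cou90}, and on no class of unbounded tree-width~\cite{Seese}. The second restricts the syntax. The two-variable fragment with counting $C^2$ is decidable on the class of all finite structures~\cite{GOR,PH05}. Kotek, Veith and Zuleger~\cite{KVZ} combined the two. For $\alpha\in\MS$ and $\beta\in C^2$, possibly with common symbols, they decide whether $\alpha\land\beta$ has a finite model whose reduct to the vocabulary of $\alpha$ has tree-width at most $k$.

In their theorem, the relations outside this reduct are subject to first order constraints only. How much reachability two-variable logic can bear has been studied separately. Charatonik and Witkowski~\cite{CWtrees} decided finite satisfiability of $C^2$ with two ranked forests, and Charatonik, Guskov, Pratt-Hartmann and Witkowski~\cite{CGPW} removed the bound on the rank. The case of three successor relations stayed open until Je\.z, Michaliszyn and Witkowski~\cite{JMW} recently decided finite satisfiability with any number of successors, for two-variable logic without counting. For description logics with nominals, inverses and counting, decidability is known under restrictions on the reachability assertions~\cite{KSVZ} or on the regular expressions~\cite{JLZ}. In another direction, Benedikt, Kostylev and Tan~\cite{BKT} added modulo counting to $C^2$, without any reachability.

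Our main result contains the decidability of all these finite satisfiability problems. Let $\Creg$ extend $C^2$ by modulo counting and by formulas which say that a walk accepted by a given finite automaton starts at $x$. The transitions of the automaton are again labeled by formulas of $\Creg$. We show that the decidability theorem of~\cite{KVZ} holds for all $\beta\in\Creg$ (Theorem~\ref{th:main} in Section~\ref{se:overview}). This compares with earlier work as follows.
\begin{itemize}
\item The walks may mix relations inside and outside the bounded reduct, use them in both directions, and visit an element several times. Path formulas may be negated, nested and counted.
\item Being a forest is expressible in $\Creg$. So $C^2$ with any number of unranked forests has decidable finite satisfiability. This goes beyond~\cite{CWtrees,CGPW} in the number of forests, and beyond~\cite{JMW} by allowing counting and branching.
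\item Finite satisfiability is decidable for the description logic $\mathcal{ZOIQ}$ of~\cite{CEO}, with no restriction on the regular expressions (Corollary~\ref{cor:zoiq}). To our knowledge this was open, as was the case of $C^2$ with three forests.
\item We prove decidability only, and do not recover the complexity bounds known for the special cases. The extensions of $C^2$ by a linear order~\cite{CWorder} or an equivalence~\cite{PH15}, the Presburger quantifiers of~\cite{BLPT}, and the results of~\cite{HPR} on tree-interpretable structures go in other directions and are not subsumed.
\end{itemize}

\subsection*{Proof Technique.}
As in~\cite{KVZ}, we first separate the bounded part of a model from the rest. The main new step (Lemma~\ref{lem:sparse}) rebuilds an arbitrary model so that it consists of a graph of bounded tree-width, a graph of bounded degree, and pairs whose type is read from a finite table. Redirecting witnesses to a bounded set of elements is a classical device for two-variable logics~\cite{GKV,GOR}. By itself it preserves neither reachability nor, as noted in~\cite{JMW}, the number of witnesses. We preserve both by protecting a bounded number of paths, moving edges in batches, and using a zero-sum argument in the spirit of~\cite{AFK}. A coloring argument of the kind used in~\cite{PH05,KVZ} then turns the graph of bounded degree into bijections which can be chosen freely.

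Next, a tree automaton converts the problem into one about gluing finite digraphs, called tiles, so that every vertex reaches a target. Finally we count such gluings with signs which cancel the cycles, and compute a linear recurrence for the count. This last strategy is that of Je\.z, Michaliszyn and Witkowski~\cite{JMW}. Section~\ref{se:recurrence} gives a self-contained version of it for tiles.

\subsection*{Several Bounded Reducts.}
One may ask for several sentences $\alpha_1,\dots,\alpha_r$, where the reduct belonging to $\alpha_i$ must have tree-width at most $k_i$. Theorem~\ref{th:several} in Section~\ref{se:several} settles this problem for every tuple of bounds. It is decidable if at most one $k_i$ exceeds $1$, and undecidable otherwise.

\subsection*{Expressive Power over Structures.}
Suppose $\alpha$ describes a data structure of bounded tree-width. Then $\beta$ can thread any number of lists and trees through the same cells and prescribe which pointers they share. It can require that every cell be reachable from a program variable along pointers of all kinds, or that each cell have an even number of incoming pointers.

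There are two limits. First, a path formula has only one free variable. If both ends of a walk were free, two successor relations would define two linear orders, and $C^2$ with two linear orders is undecidable~\cite{CWorder}. Second, our proof shows that the set of sizes of models is finite or has bounded gaps. In particular, the square grids cannot be axiomatized, even with auxiliary relations.

\section{Background}\label{se:background}

Vocabularies are finite and consist of unary and binary relation symbols. Equality is always available. Structures are finite and non-empty. The universe of $\M$ is $M$, and its reduct to $\mcC$ is $\M|_\mcC$. We write $[n]=\{1,\dots,n\}$. Graphs are simple and undirected, and graphs on a fixed vertex set are identified with their edge sets. Two distinct elements are adjacent in the \textbf{Gaifman graph} $\gaif(\M)$ if some binary relation holds between them in some direction. The \textbf{tree-width} $\tw(\M)$ is that of $\gaif(\M)$.

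A graph of tree-width at most $k$ has an orientation of out-degree at most $k$. If every vertex set $W$ of a graph spans at most $b|W|$ edges, then repeatedly deleting a vertex of least degree gives an orientation of out-degree at most $2b$ and a proper coloring with $2b+1$ colors. In particular, loopless digraphs of out-degree at most $b$ are $(2b+1)$-colorable. A digraph with a distinguished set of \textbf{targets} is \textbf{grounded} if from every vertex there is a directed path, possibly of length $0$, to a target.

\textbf{Counting monadic second order logic} $\CMS(\mcC)$ extends first order logic by quantifiers over subsets of the universe and of the relations of $\mcC$, and by atoms $|X|\equiv r\pmod n$; see~\cite{CE}.

The \textbf{logic $\Creg$} has only the variables $x$ and $y$. Its formulas are built from atoms by Boolean connectives, by the quantifiers $\exists^{\ge n}z$ and $\exists^{r\bmod n}z$ for $z\in\{x,y\}$, and by the following rule. Let $\mathcal A$ consist of a finite set of states, an initial state, a set of final states, and a formula $\theta_{pq}(x,y)\in\Creg$ for each pair of states. Then the \textbf{path formula} $\langle\mathcal A\rangle(z)$ is a formula whose only free variable is $z$. It holds at $u$ if there is a sequence $(u_0,q_0),\dots,(u_l,q_l)$, $l\ge0$, such that $u_0=u$, $q_0$ is initial, $q_l$ is final, and $\theta_{q_{i-1}q_i}(u_{i-1},u_i)$ holds for all $i\in[l]$.

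Apart from Courcelle's translation of $\CMS$ into automata, which we state where it is used, the decidability proof relies on two known results.

\begin{lem}[\cite{LA,AGK}]\label{lem:twdef}
The finite set of excluded minors for tree-width at most $k$ is computable from $k$. Hence one can compute a $\CMS(\mcC)$-sentence which defines the $\mcC$-structures of tree-width at most $k$.
\end{lem}

\begin{lem}[van Emde Boas and Kruyswijk; see {\cite[Theorem 1.1]{AGP}}]\label{lem:zerosum}
In a finite abelian group $A$ of exponent $r$, every sequence of at least $r(1+\ln(|A|/r))$ elements has a non-empty subsequence with sum $0$. In particular, $r^2n$ elements suffice in $(\ZZ/r\ZZ)^n$, $n\ge1$.
\end{lem}

\section{Overview of the Main Theorem and its Proof}\label{se:overview}

Let $\Cb$ and $\Cu$ be vocabularies, not necessarily disjoint. For sentences $\alpha\in\CMS(\Cb)$ and $\beta\in\Creg(\Cu)$, let $\Spec_k(\alpha,\beta)$ be the set of sizes of the $(\Cb\cup\Cu)$-structures $\M$ with $\M\models\alpha\land\beta$ and $\tw(\M|_\Cb)\le k$.

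\begin{theorem}[Main Theorem]\label{th:main}
From $k$, $\alpha\in\CMS(\Cb)$ and $\beta\in\Creg(\Cu)$ one can compute a number $N$ such that one of the following holds:
\begin{enumerate}[(i)]
\item $\Spec_k(\alpha,\beta)\subseteq[N]$;
\item $\Spec_k(\alpha,\beta)$ meets every interval of $N$ consecutive positive integers.
\end{enumerate}
Consequently, it is decidable whether $\alpha\land\beta$ has a finite model $\M$ with $\tw(\M|_\Cb)\le k$, and also whether it has arbitrarily large such models.
\end{theorem}

The first step replaces everything outside a structure of bounded tree-width by bijections between unary relations. A \textbf{wiring instance} consists of a number $d$, finite sets $Q$ and $I$, relations $U_a,V_a\subseteq Q^2$ for $a\in I$, and a sentence $\gamma\in\CMS(\mcE)$. The vocabulary $\mcE$ contains, among others, unary symbols $A_a,B_a,T_q$ and binary symbols $E_{pq}$ for $a\in I$ and $p,q\in Q$.

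Let $\mfB$ be an $\mcE$-structure with universe $M$, and let $\mu$ be a family of bijections $\mu_a\colon A_a^\mfB\to B_a^\mfB$, $a\in I$. The digraph $\Gamma(\mfB,\mu)$ has the vertex set $M\times Q$, the targets $(u,q)$ with $u\in T_q^\mfB$, and the arcs
\[
\begin{array}{ll}
(u,p)\to(v,q) & \text{for }(u,v)\in E_{pq}^\mfB,\\[2pt]
(u,p)\to(\mu_a(u),q) & \text{for }u\in A_a^\mfB\text{ and }(p,q)\in U_a,\\[2pt]
(\mu_a(u),p)\to(u,q) & \text{for }u\in A_a^\mfB\text{ and }(p,q)\in V_a.
\end{array}
\]
The pair $(\mfB,\mu)$ is a \textbf{solution} of size $|M|$ if $\mfB\models\gamma$, $\tw(\mfB)\le d$, and $\Gamma(\mfB,\mu)$ is grounded. Note that $\gamma$ has no access to $\mu$.

\begin{theorem}[Separation Theorem]\label{th:sep}
From $k$, $\alpha$ and $\beta$ one can compute a wiring instance which has a solution of size $n$ iff $n\in\Spec_k(\alpha,\beta)$.
\end{theorem}

This is proved in Section~\ref{se:separation}. The second step removes the logic. A \textbf{tile system} has finitely many \textbf{sorts}, finitely many ordinary tiles, and one root tile. Each sort has a finite ordered set of \textbf{wires}, and each wire is either forward or backward. A \textbf{tile} is a finite digraph, possibly with loops, with a set of targets and a finite list of \textbf{ports}. A port $\pi$ has a sort and is positive or negative. For each wire $w$ of its sort it has an \textbf{end} $(\pi,w)$, which is attached to a vertex of the tile. The end is outgoing if $\pi$ is positive and $w$ is forward, or if $\pi$ is negative and $w$ is backward. Otherwise it is incoming.

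An \textbf{assembly} of size $n$ consists of a sequence $\T_0,\dots,\T_n$ of tiles, taken as disjoint copies, and a sort-preserving bijection $\mu$ from all their positive ports to all their negative ports. Here $\T_0$ is the root tile and the others are ordinary. We regard the assembly as a digraph, in which parallel arcs are allowed. It is the union of the copies, with one more arc for each positive port $\pi$ and each wire $w$ of its sort. This arc joins the vertices of the ends $(\pi,w)$ and $(\mu(\pi),w)$, and is directed from the outgoing end to the incoming one.

\begin{lem}\label{lem:tiles}
From a wiring instance one can compute a tile system whose grounded assemblies have exactly the sizes $2n$ such that the instance has a solution of size $n$.
\end{lem}

This is proved in Section~\ref{se:tiles}. The third step is to count. A \textbf{choice} in an assembly selects one outgoing arc at every vertex which is not a target. The assembly is grounded iff it has a choice whose arcs form no cycle. Let $f_n$ be the number of pairs consisting of an assembly of size $n$ and such an acyclic choice. Section~\ref{se:recurrence} proves:

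\begin{theorem}\label{th:rec}
From a tile system one can compute a number $n_0$ and polynomials $c_0,\dots,c_\ell\in\QQ[t]$, not all zero, such that $\sum_{j=0}^{\ell}c_j(n)f_{n+j}=0$ for all $n\ge n_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:sep} and Lemma~\ref{lem:tiles} give a tile system in which $f_i\ne0$ iff $i=2n$ for some $n\in\Spec_k(\alpha,\beta)$. Take the recurrence of Theorem~\ref{th:rec}. After dropping zero polynomials at both ends, shifting the index and increasing $n_0$, we have $c_0(n)c_\ell(n)\ne0$ for all $n\ge n_0$. The recurrence can then be run forwards and backwards. So if $\ell+1$ consecutive terms with indices at least $n_0$ vanish, then $f_i=0$ for all $i\ge n_0$.

Put $N=n_0+\ell+1$. If (ii) fails, then $2N$ consecutive terms vanish, and the last $\ell+1$ of them have indices at least $n_0$. Hence (i) holds. Thus there is a model of the required kind iff there is one of size at most $N$, and there are arbitrarily large ones iff there is one with size in $\{N+1,\dots,2N\}$. Both conditions can be checked by exhaustive search.
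\end{proof}

\section{Separation Theorem}\label{se:separation}

\subsection{Basic Definitions and Results}

\subsection*{Types and Star Types}
Fix a vocabulary $\mcD$. A \textbf{$1$-type} is a complete atomic description of one element. A \textbf{$2$-type} is a complete atomic description of an ordered pair of distinct elements, including their $1$-types. Let $\Lambda$ be the set of $2$-types, let $\tp(u,v)$ be the $2$-type of $(u,v)$, and let $\lambda^{-1}$ arise from $\lambda$ by exchanging the two elements. We identify $\lambda\in\Lambda$ with the corresponding unit vector of $\QQ^\Lambda$ and extend inversion linearly. The \textbf{degree} of $u$ is the vector
\[
\deg(u)=\sum_{v\ne u}\tp(u,v).
\]
Given $m\ge1$, write $i\sim j$ if $i=j$, or if $i,j\ge m$ and $i\equiv j\pmod m$. This is a congruence of finite index on $(\mathbb N,+)$. The \textbf{star type} $\st(u)$ consists of the $1$-type of $u$ and the $\sim$-classes of the coordinates $\deg_\lambda(u)$. We call $\lambda$ \textbf{abundant} for $u$ if $\deg_\lambda(u)\ge m$. This depends only on $\st(u)$.

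\subsection*{Normal Form}
A \textbf{normal form} $\nu$ over $\mcD$ consists of a number $m\ge1$, a set $\Omega$ of star types, a finite set $Q$, and quantifier-free formulas $\delta_{pq}(x,y)$ and $\tau_q(x)$ for $p,q\in Q$. For a $\mcD$-structure $\M$, the digraph $\Gamma(\M)$ on $M\times Q$ has the arcs $(u,p)\to(v,q)$ with $\M\models\delta_{pq}(u,v)$ and the targets $(u,q)$ with $\M\models\tau_q(u)$. We write $\M\models\nu$ if all star types of $\M$ lie in $\Omega$ and $\Gamma(\M)$ is grounded.

\begin{lem}\label{lem:nf}
From a sentence $\beta\in\Creg(\mcC)$ one can compute $\mcD\supseteq\mcC$ and a normal form $\nu$ over $\mcD$ such that a $\mcC$-structure satisfies $\beta$ iff it has an expansion satisfying $\nu$.
\end{lem}

The routine proof is in Appendix~\ref{ap:nf}. For the rest of this section, $\mcD$ and $\nu$ are obtained from $\beta$ with $\mcC=\Cb\cup\Cu$.

\subsection*{Drafts and Tables}
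We want the type of most pairs to depend only on the star types of their elements. Taken literally this is impossible, since $\beta$ may say that a relation is a tournament. We therefore allow the direction of a pair to stay open.

A \textbf{label} is a $2$-type, or a vector $\tilde\lambda=\frac12(\lambda+\lambda^{-1})$ where $\lambda$ is a $2$-type whose two $1$-types coincide. A \textbf{draft} on $M$ gives a $1$-type to each element and a label $\tp(u,v)$ to each ordered pair of distinct elements. We require that the labels agree with the $1$-types, that $\tp(v,u)=\tp(u,v)^{-1}$, and that each $\deg(u)=\sum_{v\ne u}\tp(u,v)$ is an integer vector. Star types in drafts are defined as before. Whenever we change the label of $(u,v)$, that of $(v,u)$ changes accordingly.

\begin{lem}\label{lem:round}
Every draft can be turned into a structure with the same degrees by replacing each label $\tilde\lambda$ with $\lambda$ or $\lambda^{-1}$.
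\end{lem}

\begin{proof}
Let $\lambda\ne\lambda^{-1}$. In the graph of pairs labeled $\tilde\lambda$, every vertex $u$ has an even number of neighbors, because $\deg_\lambda(u)$ is an integer. Decompose this graph into cycles, orient each cycle, and give every arc the type $\lambda$.
\end{proof}

A label is \textbf{outer} if no $2$-type occurring in it contains $R(x,y)$ or $R(y,x)$ for a binary $R\in\Cb$. A \textbf{table} is a partial function $\Delta$ from $\Omega^2$ to outer labels, with symmetric domain, such that $\Delta(\sigma,\sigma')$ agrees with the $1$-types of $\sigma$ and $\sigma'$, and $\Delta(\sigma',\sigma)=\Delta(\sigma,\sigma')^{-1}$. There are finitely many tables.

Let $\mfP$ be a draft and let $G$ be a graph on $M$ whose edges are labeled by $2$-types. The digraph $\Gamma_G(\mfP)$ is defined like $\Gamma(\M)$, but has only the arcs $(u,p)\to(v,q)$ with $u=v$ or $uv\in G$. For these pairs the draft determines the truth value of $\delta_{pq}(u,v)$.

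\subsection{Sparse Drafts}

\begin{lem}\label{lem:sparse}
From $k$ and $\nu$ one can compute a number $d$ with the following property. Let $\M\models\nu$, and let $G=\gaif(\M|_\Cb)$ have tree-width at most $k$. Then there are a draft $\mfP$ on $M$, a table $\Delta$, and edge-disjoint graphs $G^+\supseteq G$ and $F$ on $M$ such that:
\begin{enumerate}[(a)]
\item every element has the same star type in $\mfP$ as in $\M$;
\item in $\mfP$, the edges of $G$ have the same $2$-types as in $\M$, all other pairs have outer labels, and all edges of $G^+\cup F$ are labeled by $2$-types;
\item $G^+$ has tree-width at most $d$, and $F$ has maximum degree at most $d$;
\item every pair $(u,v)$ of distinct elements outside $G^+\cup F$ has the label $\Delta(\st(u),\st(v))$;
\item $\Gamma_{G^+\cup F}(\mfP)$ is grounded.
\end{enumerate}
\end{lem}

\begin{proof}
Throughout the proof, $\tp$, $\st$ and abundance refer to $\M$. The construction has three stages.

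\medskip\noindent\textbf{Stage 1: protected pairs and the table.}
For every vertex of $\Gamma(\M)$ which is not a target, fix as its \emph{parent} the next vertex on a shortest path to a target. For every $u\in M$ and $\lambda\in\Lambda$, fix $\min(m,\deg_\lambda(u))$ elements $v$ with $\tp(u,v)=\lambda$, called \emph{witnesses} of $u$. Let $D_0$ be the digraph on $M$ with the following arcs:
\begin{itemize}
\item the arcs of an orientation of $G$ of out-degree at most $k$;
\item $u\to v$ whenever $v$ is a witness of $u$;
\item $u\to v$ whenever $u\ne v$ and some $(u,p)$ has a parent $(v,q)$.
\end{itemize}
Its out-degree is at most $k+m|\Lambda|+|Q|$. By the choice of witnesses,
\begin{equation}\label{eq:abundant}
\text{if $u\ne v$ and $u\to v$ is not in $D_0$, then $\tp(u,v)$ is abundant for $u$.}
\end{equation}

Call a pair of distinct elements \emph{loose} if $D_0$ has no arc between them in either direction. For each unordered pair of star types $\sigma,\sigma'$ realized by a loose pair, choose one such pair $(u,v)$, with $\st(u)=\sigma$ and $\st(v)=\sigma'$, and let $\lambda=\tp(u,v)$. If $\sigma\ne\sigma'$, put $\Delta(\sigma,\sigma')=\lambda$ and $\Delta(\sigma',\sigma)=\lambda^{-1}$. Otherwise put $\Delta(\sigma,\sigma)=\tilde\lambda$. Loose pairs are not in $G$, so $\Delta$ is a table. Applying \eqref{eq:abundant} in both directions gives:
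\begin{equation}\label{eq:table}
\text{every $2$-type occurring in $\Delta(\sigma,\sigma')$ is abundant for $\sigma$.}
\end{equation}
We call $\Delta(\st(u),\st(v))$ the \emph{default} label of $(u,v)$.

\medskip\noindent\textbf{Stage 2: bounding the out-degree.}
To \emph{reset} a loose pair is to give it its default label. Let $X$ be a maximal set of unordered loose pairs such that resetting all of them changes the degree of each element by a vector in $m\ZZ^\Lambda$. Reset the pairs in $X$, and let $Y$ be the graph of the remaining loose pairs.

Let $W\subseteq M$ be non-empty. Resetting a single pair of $Y$ inside $W$ would change $(\deg(u))_{u\in W}$ by a vector in $(\frac12\ZZ)^{W\times\Lambda}$, and would change no other degree. Modulo $m$, these vectors lie in a group isomorphic to $(\ZZ/2m\ZZ)^{|W||\Lambda|}$. By the maximality of $X$, no non-empty family of them has sum $0$. So $W$ spans fewer than $4m^2|\Lambda||W|$ edges of $Y$, by Lemma~\ref{lem:zerosum}. Hence $Y$ has an orientation of out-degree at most $8m^2|\Lambda|$. Adding it to $D_0$ gives a digraph $D$ of out-degree at most
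\[
b=k+m|\Lambda|+|Q|+8m^2|\Lambda|.
\]
At this point the pairs joined by an arc of $D$ have their original $2$-types, and all other pairs have their default labels.

\medskip\noindent\textbf{Stage 3: bounding the in-degree.}
Choose a set $H$ of \emph{hubs} which contains $2b$ elements of each star type, or all elements of that type if there are fewer. Let $K$ consist of the hubs and their out-neighbors in $D$. Then $|H|\le2b|\Omega|$ and $|K|\le(b+1)|H|$.

From each vertex of $H\times Q$, follow the parents to a target. Call a pair $uv$ \emph{reserved} if one of these $|H||Q|$ paths takes a step between $\{u\}\times Q$ and $\{v\}\times Q$. Each path visits $\{u\}\times Q$ at most $|Q|$ times. So every element lies in at most $2|H||Q|^2$ reserved pairs.

An arc $u\to v$ of $D$ is \emph{movable} if $u,v\notin K$, the arc $v\to u$ is not in $D$, and $uv$ is neither reserved nor in $G$. For each movable arc choose a hub $h(u,v)$ of star type $\st(v)$ which is not joined to $u$ in $D$, using different hubs for different arcs leaving $u$. This is possible. There are $2b$ hubs of that star type because $v\notin H$. None of them has an arc to $u$ because $u\notin K$. At most $b$ of them receive an arc from $u$, and at most $b$ arcs leaving $u$ need a hub. The pair $(u,h(u,v))$ currently has the label $\Delta(\st(u),\st(v))$.

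Group the movable arcs $u\to v$ according to the tuple
\[
\bigl(v,\ h(u,v),\ \tp(u,v),\ \st(u)\bigr).
\]
In each group \emph{select} a number of arcs divisible by $2m$, leaving fewer than $2m$ unselected. For every selected arc $u\to v$, exchange the labels of $(u,v)$ and $(u,h(u,v))$. No unordered pair takes part in two exchanges. Let $\mfP$ be the result.

Let $G^+$ consist of $G$ and of the pairs which meet $K$ and are labeled by a $2$-type in $\mfP$. Let $F$ consist of the pairs which avoid $K$, are not in $G$, are joined in $D$, and do not carry a selected arc. It remains to check (a)--(e).

\medskip
(a) The exchange for $u\to v$ does not change $\deg(u)$. The exchanges of one group together add to $\deg(v)$ an integer multiple of
\[
2m\,\bigl(\Delta(\st(v),\st(u))-\tp(v,u)\bigr)\in m\ZZ^\Lambda,
\]
and subtract the same vector from the degree of the hub. Since $v\to u$ is not in $D$, \eqref{eq:abundant} and \eqref{eq:table} show that this vector is supported on types abundant for $v$, and hence for the hub. Likewise, Stage~2 changed the degree of each element only in coordinates abundant for it. So every degree is preserved modulo $m$, and is preserved exactly in the coordinates which are not abundant. In particular, $\mfP$ is a draft.

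Now let $\lambda$ be abundant for $u$, and let $v$ be one of the $m$ witnesses of $u$ for $\lambda$. As $u\to v$ is in $D$, the label of $(u,v)$ has changed only if $u\to v$ was selected. In that case $(u,h(u,v))$ has received the type $\lambda$. These hubs are distinct and are not witnesses of $u$. So the $\lambda$-coordinate of the degree of $u$ is still at least $m$.

(b) The edges of $G$ and $F$ were not touched. Every new label is a default label or the type of a pair outside $G$, and is therefore outer.

(c) The tree-width of $G^+$ is at most $k+|K|$. Let $uv\in F$. Then $v\to u$ is in $D$, or $uv$ is reserved, or $u\to v$ is movable and unselected. So $v$ has at most $b+2|H||Q|^2+2m|H||\Lambda||\Omega|$ neighbors in $F$. With the bounds on $|H|$ and $|K|$, this gives $d$.

(d) If such a pair meets $K$, its label is not a $2$-type, and a pair receives such a label only as its default. If it avoids $K$, then either it is not joined in $D$ and has kept its default label since Stage~2, or it carries a selected arc and received its default label in Stage~3.

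(e) A pair which is joined in $D$ and carries no selected arc lies in $G^+\cup F$ and has its original type. This applies to all reserved pairs, so every vertex of $H\times Q$ reaches a target in $\Gamma_{G^+\cup F}(\mfP)$. For an arbitrary vertex $(u,p)$, use induction on its distance to a target in $\Gamma(\M)$. Let $(v,q)$ be its parent. If $u=v$ or $uv$ carries no selected arc, then the arc $(u,p)\to(v,q)$ survives and the induction hypothesis applies. Otherwise the selected arc is $u\to v$, since $u\to v$ is in $D$ and so $v\to u$ is not movable. Then $(u,h(u,v))$ is in $G^+$ and has the type $\tp(u,v)$. This gives an arc from $(u,p)$ to $(h(u,v),q)\in H\times Q$.
\end{proof}

\subsection{Proof of the Separation Theorem}

Take $d$ from Lemma~\ref{lem:sparse} and $Q$ from $\nu$, and put $c=2d(2d+1)+1$. Let $I$ be the set of tuples $a=(i_a,j_a,\sigma_a,\sigma'_a,\lambda_a)$, where $1\le i_a<j_a\le c$, $\sigma_a,\sigma'_a\in\Omega$, and $\lambda_a$ is an outer $2$-type which agrees with the $1$-types of $\sigma_a$ and $\sigma'_a$. Put
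\[
U_a=\{(p,q):\lambda_a\models\delta_{pq}\},\qquad V_a=\{(p,q):\lambda_a^{-1}\models\delta_{pq}\}.
\]
The vocabulary $\mcE$ consists of $\mcD$, the symbols $A_a,B_a,T_q,E_{pq}$, a binary symbol $L$, and unary symbols $P_\sigma$ for $\sigma\in\Omega$. Types still refer to $\mcD$. The sentence $\gamma$ states the following.
\begin{enumerate}[(1)]
\item The $\Cb$-reduct satisfies $\alpha$ and has tree-width at most $k$.
\item The sets $P_\sigma$ partition the universe; we write $\sigma(u)=\sigma$ for $u\in P_\sigma$. The $1$-type of $u$ is that of $\sigma(u)$. Moreover, $A_a\subseteq P_{\sigma_a}$ and $B_a\subseteq P_{\sigma'_a}$.
\item $L$ is symmetric and contains the Gaifman graph of the $\mcD$-reduct. The diagonal, $L$, and all the sets $A_a\times B_a$ and $B_a\times A_a$, $a\in I$, are pairwise disjoint.
\item $T_q(u)$ holds iff $\tau_q(u)$, and $E_{pq}(u,v)$ holds iff $\delta_{pq}(u,v)\land(u=v\lor L(u,v))$.
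\item There is a table $\Delta$ such that the following holds for every $u$. For each $\sigma\in\Omega$, the number
\begin{align*}
n_\sigma(u)={}&|\{v\in P_\sigma: v\ne u,\ \neg L(u,v)\}|\\
&-|\{a:u\in A_a,\ \sigma'_a=\sigma\}|-|\{a:u\in B_a,\ \sigma_a=\sigma\}|
\end{align*}
is non-negative, and is $0$ if $\Delta(\sigma(u),\sigma)$ is undefined. The coordinates of
\begin{equation}\label{eq:degree}
\sum_{v:\,L(u,v)}\tp(u,v)+\sum_{a:\,u\in A_a}\lambda_a+\sum_{a:\,u\in B_a}\lambda_a^{-1}+\sum_{\sigma:\,n_\sigma(u)>0}n_\sigma(u)\,\Delta(\sigma(u),\sigma)
\end{equation}
are integers in the $\sim$-classes prescribed by $\sigma(u)$.
\end{enumerate}
Condition (1) is expressible by Lemma~\ref{lem:twdef}, and (2)--(4) are first order. In (5), fix the table and the unary relations true at $u$. The condition then depends only on the sizes of the sets $\{v:L(u,v),\ \tp(u,v)=\lambda\}$ and $\{v\in P_\sigma:v\ne u,\ \neg L(u,v)\}$, counted up to the threshold $2m+2|I|$ and modulo $2m$. So $\gamma$ is a computable $\CMS$-sentence.

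\medskip\noindent\textbf{From a solution to a model.}
Let $(\mfB,\mu)$ be a solution, and take $\Delta$ from (5). Keep the $1$-types of $\mfB$ and its $2$-types on $L$. Give each pair $(u,\mu_a(u))$ the type $\lambda_a$ and its reverse the type $\lambda_a^{-1}$. By (3), these are pairs of distinct elements, and no pair is labeled twice. By (2) and (3), exactly $n_\sigma(u)$ pairs $(u,v)$ with $v\in P_\sigma\setminus\{u\}$ are still unlabeled. Give them the label $\Delta(\sigma(u),\sigma)$.

The degree of $u$ is now \eqref{eq:degree}, so we have a draft in which $\st(u)=\sigma(u)\in\Omega$. Lemma~\ref{lem:round} turns it into a structure $\M$ with the same star types. The grounded digraph $\Gamma(\mfB,\mu)$ is a spanning subgraph of $\Gamma(\M)$ with the same targets. Hence $\M\models\nu$, and so $\M\models\beta$. All pairs outside $L$ have outer types, so $\M|_\Cb=\mfB|_\Cb$. By (1), $|M|\in\Spec_k(\alpha,\beta)$.

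\medskip\noindent\textbf{From a model to a solution.}
Take a model of $\alpha\land\beta$ whose $\Cb$-reduct has tree-width at most $k$. Expand it to a model $\M$ of $\nu$, and apply Lemma~\ref{lem:sparse}. Orient $G^+$ with out-degree at most $d$. For $v\ne w$, write $v\Rightarrow w$ if $v$ has an $F$-neighbor $u$ such that $w=u$, or $uw\in F$, or $w$ is an out-neighbor of $u$ in $G^+$. This digraph has out-degree at most $d(2d+1)$, so it has a proper coloring with colors in $[c]$. In this coloring:
\begin{quote}
($*$) For every $u$, the $F$-neighbors of $u$ have pairwise different colors. These differ from the colors of $u$ and of its out-neighbors in $G^+$.
\end{quote}
The last part uses that $F$ and $G^+$ are edge-disjoint.

Let $\mu_a$ be the set of pairs $(u,v)$ with $uv\in F$ whose colors are $i_a,j_a$, whose star types are $\sigma_a,\sigma'_a$, and whose label is $\lambda_a$. By ($*$), $\mu_a$ is a bijection from its domain $A_a$ onto its range $B_a$, and every edge of $F$ occurs in exactly one $\mu_a$. To define $\mfB$, put $L=G^+$, take the $1$-types and the $2$-types on $G^+$ from $\mfP$, and let no relation of $\mcD$ hold between other distinct elements. Let $P_\sigma$ be the set of elements of star type $\sigma$ in $\mfP$, and define $T_q$ and $E_{pq}$ by (4).

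Then $\gaif(\mfB)=G^+$ has tree-width at most $d$, and $\Gamma(\mfB,\mu)=\Gamma_{G^+\cup F}(\mfP)$ is grounded. Conditions (2) and (4) hold by construction, and (1) holds because $\mfB|_\Cb=\M|_\Cb$. By Lemma~\ref{lem:sparse}(d), the vector \eqref{eq:degree} is the degree of $u$ in $\mfP$, which gives (5).

For (3), let $(u,v)\in A_a\times B_a$. The color of $u$ is smaller than that of $v$, so $(u,v)$ lies neither on the diagonal nor in any $B_{a'}\times A_{a'}$. If $(u,v)\in A_{a'}\times B_{a'}$, then $\mu_a(u)$ and $\mu_{a'}(u)$ are $F$-neighbors of $u$ with the color of $v$. By ($*$) they coincide, so $a=a'$. Finally, $u$ has an $F$-neighbor with the color of $v$, and $v$ has an $F$-neighbor with the color of $u$. By ($*$), neither of $u,v$ is an out-neighbor of the other in $G^+$, so $(u,v)\notin L$. The sets $B_a\times A_a$ are handled symmetrically. Thus $(\mfB,\mu)$ is a solution of size $|M|$. \qed

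\section{From Bounded Tree-width to Tiles}\label{se:tiles}

In this section we prove Lemma~\ref{lem:tiles}. Fix a wiring instance.

A \textbf{code} is a finite rooted ordered tree in which every node has at most two children. Each node $t$ is labeled by an $\mcE$-structure $\mfJ_t$ with universe $J_t\subseteq[d+1]$ and by a set $C_t\subseteq J_t$. At the root, $C_t=\emptyset$. If $t$ is a child of $s$, then $C_t\subseteq J_s$, and $\mfJ_t$ and $\mfJ_s$ agree on $C_t$. The code \textbf{describes} the structure obtained from the disjoint union of the $\mfJ_t$ by identifying $(t,i)$ with $(s,i)$ whenever $t$ is a child of $s$ and $i\in C_t$. Each element of this structure has exactly one representative $(t,i)$ with $i\in J_t\setminus C_t$.

The structure described by a code has tree-width at most $d$. Conversely, every structure with $n$ elements and tree-width at most $d$ is described, up to isomorphism, by a code with exactly $2n$ nodes. Indeed, it has a tree decomposition of width at most $d$ with at most $n$ bags, all non-empty. Duplicating fewer than $n$ bags makes the tree binary, and further duplicates bring the number of nodes to $2n$. Names from $[d+1]$ are then assigned from the root downwards.

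\begin{theorem}[Courcelle~\cite{Cou90}; see also~\cite{CE}]
From $d$ and $\gamma\in\CMS(\mcE)$ one can compute a finite bottom-up tree automaton which accepts exactly the codes describing models of $\gamma$.
\end{theorem}

We write its transitions as $(\rho_1,\dots,\rho_j;\mfJ,C)\to\rho$ with $0\le j\le2$, and allow nondeterminism. By storing $C$ in the state, we may assume that each state $\rho$ determines a set $C(\rho)$, and that every transition satisfies $C(\rho)=C$ and $C(\rho_1),\dots,C(\rho_j)\subseteq J$. We may also assume that there is a single accepting state $\rho_{\mathrm{acc}}$, with $C(\rho_{\mathrm{acc}})=\emptyset$.

\subsection*{The Tile System}
The sorts are the states, the elements of $I$, and one further sort $*$. The root tile has a single vertex $o$, which is a target, and a single negative port of sort $\rho_{\mathrm{acc}}$. Each transition $(\rho_1,\dots,\rho_j;\mfJ,C)\to\rho$ gives an ordinary tile with the vertex set $(J\times Q)\cup\{o\}$. Its arcs are $(i,p)\to(i',q)$ for $(i,i')\in E_{pq}^\mfJ$. Its targets are the $(i,q)$ with $i\in T_q^\mfJ$. Its ports, and the wires of their sorts, are as follows.
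\begin{itemize}
\item It has a positive port of sort $\rho$ and negative ports of sorts $\rho_1,\dots,\rho_j$. A state $\rho'$ has one forward wire, whose ends are attached to $o$. For each $(i,q)\in C(\rho')\times Q$ it also has a forward and a backward wire, whose ends are attached to $(i,q)$.
\item For $i\in J\setminus C$ and $a\in I$, it has a positive port of sort $a$ at $i$ if $i\in A_a^\mfJ$, and a negative one if $i\in B_a^\mfJ$. The sort $a$ has a forward wire for each $(p,q)\in U_a$ and a backward wire for each $(p,q)\in V_a$. In a port at $i$, the end of such a wire is attached to $(i,p)$ if it is outgoing, and to $(i,q)$ if it is incoming.
\item It has one positive and $2|J\setminus C|$ negative ports of sort $*$. This sort has no wires.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:tiles}]
In an assembly, each ordinary tile has exactly one positive port whose sort is a state. Call the tile containing its partner the parent tile. The only arc leaving the vertex $o$ of an ordinary tile leads to the vertex $o$ of its parent. So all the vertices $o$ reach a target iff the parent relation is a tree rooted at $\T_0$. In that case the ordinary tiles form a code with an accepting run. This code describes a structure $\mfB\models\gamma$ with $\tw(\mfB)\le d$. Conversely, every accepting run gives such a tree of tiles.

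Given this tree, a matching of the ports of sort $a\in I$ is the same as a bijection $\mu_a\colon A_a^\mfB\to B_a^\mfB$. The ports of sort $*$ can be matched iff the number of ordinary tiles is twice the size of $\mfB$. For each element $u$ and each $q\in Q$, the wires along the tree make the copies of $(u,q)$ strongly connected. Contracting these sets and deleting the vertices $o$ gives $\Gamma(\mfB,\mu)$, up to loops and parallel arcs. So the assembly is grounded iff $\Gamma(\mfB,\mu)$ is.

Thus a grounded assembly has size $2n$ for some solution of size $n$. Conversely, a solution of size $n$, with a code of $2n$ nodes and an accepting run on it, gives a grounded assembly of size $2n$.
\end{proof}

\section{From Tiles to Recurrences}\label{se:recurrence}

In this section we prove Theorem~\ref{th:rec}. As in~\cite{JMW}, we mark cycles with weight $-1$, cancel matchings by exchanging partners, and find a recurrence by counting dimensions. We keep track of the signs with anticommuting variables, so that the count becomes a Gaussian moment.

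\subsection{Marked Tiles}

The cycles formed by a choice are vertex-disjoint. The sum of $(-1)^{|X|}$ over all sets $X$ of these cycles is $1$ if the choice is acyclic and $0$ otherwise. Therefore
\begin{equation}\label{eq:ie}
f_n=\sum(-1)^{|X|},
\end{equation}
where the sum ranges over the triples consisting of an assembly of size $n$, a choice in it, and a set $X$ of cycles of this choice.

These triples have a local description. The \emph{exits} of a vertex of a tile are its outgoing arcs and ends. Its \emph{entries} are its incoming arcs and ends. A \textbf{marked tile} is a tile with one chosen exit at each vertex which is not a target, and with a set of marked arcs and ends. Every marked exit must be chosen, and each vertex must have as many marked entries as marked exits. The \textbf{kind} of a port consists of its sort and the set of wires whose ends at this port are marked. A kind is \textbf{even} or \textbf{odd} according to the size of this set.

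Given a triple, mark the arcs and ends lying on the cycles of $X$. This gives a sequence $\T_0,\dots,\T_n$ of marked tiles for which $\mu$ preserves kinds. Conversely, for such a sequence and such a $\mu$, the marked arcs of the assembly are chosen, and each vertex has either no marked arcs or exactly one entering and one leaving. So they form a set $X$ of cycles of the choice. The two constructions are mutually inverse.

Let $\mathbb A$ be the $\QQ$-algebra with generators $x_s$ and $y_s$ for each kind $s$. The generators of even kinds are central. The generators of odd kinds anticommute with one another and have square $0$. Each product $x_sy_s$ is central. Define a linear functional on $\mathbb A$ by
\[
\Bigl\langle\,\prod_s(x_sy_s)^{n_s}\Bigr\rangle=\prod_s n_s!\qquad(n_s\le1\text{ for odd }s),
\]
and by the value $0$ on every monomial in which $x_s$ and $y_s$ have different exponents for some $s$.

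\begin{lem}\label{lem:moment}
One can compute central elements $R,P\in\mathbb A$, all of whose monomials have an even number of generators of odd kinds, such that $f_n=\langle RP^n\rangle$ for all $n$.
\end{lem}

\begin{proof}
Fix a sequence $\T_0,\dots,\T_n$ of marked tiles, and list its ports tile by tile as $\pi_1,\dots,\pi_l$. For a port $\pi$ of kind $s$, let $z_\pi=x_s$ if $\pi$ is positive and $z_\pi=y_s$ otherwise. Given a kind-preserving $\mu$, rearrange the list as $\pi,\mu(\pi),\pi',\mu(\pi'),\dots$, where $\pi,\pi',\dots$ are the positive ports in their order. Let $\sg(\mu)$ be the sign of the permutation which this induces on the ports of odd kinds.

We first check the following form of Wick's formula, where $\mu$ ranges over the kind-preserving bijections:
\begin{equation}\label{eq:wick}
\sum_\mu\sg(\mu)=\langle z_{\pi_1}\cdots z_{\pi_l}\rangle.
\end{equation}
Both sides vanish unless each kind $s$ has the same number $n_s$ of positive and negative ports. Suppose that $n_s\ge2$ for an odd $s$. Then the product on the right is $0$. On the left, exchanging the partners of two fixed positive ports of kind $s$ is a sign-reversing involution. In the remaining case, $z_{\pi_1}\cdots z_{\pi_l}=\sg(\mu)\prod_s(x_sy_s)^{n_s}\ne0$ for every $\mu$. So all $\prod_sn_s!$ bijections have the same sign, and \eqref{eq:wick} follows.

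Next we find signs $\epsilon(\T)$, depending only on the marked tile $\T$, such that
\begin{equation}\label{eq:sign}
(-1)^{|X|}=\epsilon(\T_0)\cdots\epsilon(\T_n)\,\sg(\mu).
\end{equation}
Work in the exterior algebra whose generators are the marked ends of $\T_0,\dots,\T_n$. The marks in a tile $\T$ form some number $c(\T)$ of internal cycles, and disjoint paths, each from an incoming end $e$ to an outgoing end $e'$. Let $\omega(\T)=(-1)^{c(\T)}\prod ee'$, with one factor for each path. A cycle of $X$ which is not internal runs through ends $e_1,e_1',\dots,e_j,e_j'$ in this order, and
\[
(e_1e_1')(e_2e_2')\cdots(e_je_j')=-(e_1'e_2)(e_2'e_3)\cdots(e_j'e_1).
\]
Hence
\begin{equation}\label{eq:omega}
\omega(\T_0)\cdots\omega(\T_n)=(-1)^{|X|}\prod e'e,
\end{equation}
where the product has one factor for each marked arc of the assembly which joins an outgoing end $e'$ to an incoming end $e$.

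Let $e_\pi$ be the product of the marked ends of $\pi$, in the order of the wires. Then $\omega(\T)=\epsilon'(\T)\prod_{\pi\text{ in }\T}e_\pi$, where the sign $\epsilon'(\T)$ depends only on $\T$. For a positive port $\pi$, the factors $e'e$ between $\pi$ and $\mu(\pi)$ have the product $\epsilon''(\pi)\,e_\pi e_{\mu(\pi)}$, where the sign $\epsilon''(\pi)$ depends only on the kind of $\pi$. The parity of $e_\pi$ is that of the kind of $\pi$, so
\[
e_{\pi_1}\cdots e_{\pi_l}=\sg(\mu)\prod_{\pi\text{ positive}}e_\pi e_{\mu(\pi)}\ne0.
\]
Substituting into \eqref{eq:omega} gives \eqref{eq:sign}, where $\epsilon(\T)$ is the product of $\epsilon'(\T)$ and of the $\epsilon''(\pi)$ for the positive ports $\pi$ of $\T$.

Let $P$ be the sum of $\epsilon(\T)\prod_{\pi\text{ in }\T}z_\pi$ over all marked ordinary tiles, and let $R$ be the same sum over all marked root tiles. By \eqref{eq:ie}, \eqref{eq:sign} and \eqref{eq:wick}, $f_n=\langle RP^n\rangle$. A marked tile has an even number of marked ends, and hence an even number of ports of odd kinds. This gives the remaining assertions.
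\end{proof}

\subsection{The Recurrence}

Let $z=(z_1,\dots,z_h)$ list the generators of even kinds, and let $r$ be the number of odd kinds. Write $P=P_0+P_1$, where $P_0\in\QQ[z]$ and every monomial of $P_1$ contains at least two of the $2r$ generators of odd kinds. Then $P_1^{r+1}=0$. Let $\pr\colon\mathbb A\to\QQ[z]$ be the $\QQ[z]$-linear map which sends each monomial $g$ in the generators of odd kinds to $\langle g\rangle$. It preserves $\langle\cdot\rangle$. By Lemma~\ref{lem:moment} and the binomial theorem,
\begin{equation}\label{eq:phi}
f_{n+r}=\langle\Phi(n,z)P_0^n\rangle,\quad\text{where}\quad
\Phi(t,z)=\sum_{j=0}^r\binom{t+r}{j}\pr(RP_1^j)\,P_0^{r-j}\in\QQ[t,z].
\end{equation}
What remains is the classical dimension count for holonomic sequences~\cite{Lip,WZ}, which we give in full.

\begin{proof}[Proof of Theorem~\ref{th:rec}]
Put $x_s^*=y_s$ and $y_s^*=x_s$. On $\QQ[z]$ define $\nabla_i\,g=\partial_ig-z_i^*g$, where $\partial_i=\partial/\partial z_i$. Then $\langle\nabla_i\,g\rangle=0$ for every $g$. Indeed, on monomials the functional is a product over the kinds. For a single kind, $\langle\partial_x(x^ay^b)\rangle$ and $\langle x^ay^{b+1}\rangle$ are both $a!$ if $a=b+1$ and both $0$ otherwise, and symmetrically for $\partial_y$. Since $\nabla_i(gg')=(\partial_ig)g'+g\,\nabla_i\,g'$, we obtain
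\begin{equation}\label{eq:parts}
\langle g\,\nabla^\kappa g'\rangle=(-1)^{|\kappa|}\langle(\partial^\kappa g)\,g'\rangle
\end{equation}
for every multi-index $\kappa\in\mathbb N^h$, where $\nabla^\kappa=\nabla_1^{\kappa_1}\cdots\nabla_h^{\kappa_h}$.

Let $e\ge0$ bound the degree of $P_0$. For $n\ge1$,
\[
\nabla_i(gP_0^n)=(P_0\,\nabla_i\,g+n\,g\,\partial_iP_0)\,P_0^{n-1}.
\]
The first factor on the right has degree at most $\deg g+e+1$. Fix $\ell$. Iterating this identity, we compute for $0\le j\le\ell$ and $\kappa\in\{0,\dots,\ell\}^h$ polynomials $\Phi_{j,\kappa}\in\QQ[t,z]$ with
\[
\nabla^\kappa\bigl(\Phi(n+j,z)P_0^{n+j}\bigr)=\Phi_{j,\kappa}(n,z)\,P_0^{n-h\ell}\qquad\text{for all }n\ge h\ell.
\]
Their degree in $z$ exceeds that of $\Phi$ by at most $\ell e+h\ell(e+1)$. So these $(\ell+1)^{h+1}$ polynomials lie in a $\QQ(t)$-vector space of dimension $O(\ell^h)$, and they are linearly dependent when $\ell$ is large. Trying $\ell=1,2,\dots$ and clearing denominators, we find $c_{j,\kappa}\in\QQ[t]$, not all zero, with
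\[
\sum_{j,\kappa}c_{j,\kappa}(t)\,\Phi_{j,\kappa}(t,z)=0.
\]

Among the $\kappa$ for which some $c_{j,\kappa}$ is non-zero, let $\eta$ have the least $|\eta|$. Substitute $t=n\ge h\ell$, multiply by $z^\eta P_0^{n-h\ell}$, and apply $\langle\cdot\rangle$ and \eqref{eq:parts}. We have $\partial^\kappa z^\eta=0$ whenever $|\kappa|\ge|\eta|$ and $\kappa\ne\eta$, while $\partial^\eta z^\eta$ is a non-zero constant. By \eqref{eq:phi}, this leaves
\[
\sum_{j=0}^{\ell}c_{j,\eta}(n)\,f_{n+r+j}=0\qquad\text{for all }n\ge h\ell.
\]
Take $c_j(t)=c_{j,\eta}(t-r)$ and $n_0=h\ell+r$.
\end{proof}

\section{Several Bounded Reducts and Regular Roles}\label{se:several}

For $k_1,\dots,k_r\in\mathbb N$, let $\mathrm{SAT}(k_1,\dots,k_r)$ be the following problem. Given sentences $\alpha_i\in\CMS(\mcC_i)$ for $i\in[r]$ and $\beta\in\Creg$, over arbitrary vocabularies, does $\alpha_1\land\dots\land\alpha_r\land\beta$ have a finite model $\M$ with $\tw(\M|_{\mcC_i})\le k_i$ for all $i$?

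\begin{theorem}\label{th:several}
\begin{enumerate}[(A)]
\item If at most one $k_i$ exceeds $1$, then $\mathrm{SAT}(k_1,\dots,k_r)$ is decidable, uniformly in $r$ and $k_1,\dots,k_r$.
\item Otherwise it is undecidable, already for $\MS$-sentences $\alpha_i$ and without $\beta$.
\end{enumerate}
\end{theorem}

Part (A) rests on the following lemma, which is proved in Appendix~\ref{ap:forest}. It is the analogue, for unranked forests, of the passage from $\MS$ to $C^2$ on binary trees in~\cite{KVZ}.

\begin{lem}\label{lem:forest}
From $\alpha\in\CMS(\mcC)$ one can compute $\beta_\alpha\in\Creg$, over $\mcC$ and fresh symbols, such that a $\mcC$-structure has an expansion satisfying $\beta_\alpha$ iff it satisfies $\alpha$ and has tree-width at most $1$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:several}]
(A) Assume $k_2,\dots,k_r\le1$. Add the conjuncts $\beta_{\alpha_2},\dots,\beta_{\alpha_r}$ to $\beta$, using disjoint sets of fresh symbols. For each $i$ with $k_i=0$, add the two-variable sentence saying that $\gaif(\M|_{\mcC_i})$ has no edges. Now apply Theorem~\ref{th:main} with $\alpha_1$ and $k_1$.

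(B) Assume $k_1,k_2\ge2$, and let the other sentences be true and their vocabularies empty. Let $(u_1,v_1),\dots,(u_l,v_l)$ be an instance of Post's correspondence problem with non-empty words. The vocabularies $\mcC_1$ and $\mcC_2$ share a binary symbol $S$, a unary symbol $U$, and a unary symbol for each letter. In addition, $\mcC_i$ has a binary symbol $R_i$.

Both $\alpha_1$ and $\alpha_2$ say that each element carries exactly one letter, and that $S$ consists of two non-empty directed paths, the first covering $U$ and the second its complement. The order along each path is $\MS$-definable. The sentence $\alpha_1$ also says that $R_1$ is a bijection from the first path to the second which preserves order and letters. The sentence $\alpha_2$ also says that $R_2$ is an order-preserving partial injection from the first path to the second which matches their first elements. Cutting both paths just before each matched element divides them into blocks, and $\alpha_2$ requires any two corresponding blocks to spell $u_j$ and $v_j$ for some $j$.

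Two paths joined by an order-preserving matching form an outerplanar graph. So in every model of $\alpha_1\land\alpha_2$ both reducts have tree-width at most $2$. A model exists iff the instance has a solution.
\end{proof}

The following two consequences need no monadic second order conjunct.

\begin{cor}
Finite satisfiability is decidable for $C^2$ with modulo counting and any number of binary symbols required to be forests, trees, or successor relations of linear orders.
\end{cor}

\begin{proof}
A relation is the parent relation of a forest iff it is a partial function along which every element reaches an element without a parent. This is expressible in $\Creg$. For a tree add that there is one root, and for a successor relation also add injectivity.
\end{proof}

\begin{cor}\label{cor:zoiq}
Finite satisfiability of knowledge bases in the description logic $\mathcal{ZOIQ}$~\cite{CEO} is decidable.
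\end{cor}

\begin{proof}
The standard translation lands in $\Creg$. Individuals become unary relations with exactly one element. Simple roles are Boolean combinations of role names and their inverses, and become quantifier-free formulas. Number restrictions, self-loop concepts and role inclusions use only simple roles, and are translated as in $C^2$. In a concept $\exists R.C$, the role $R$ is a regular expression over simple roles and concept tests. This concept becomes the path formula of an automaton for $R$ followed by the test for $C$, where the test for a concept $C'$ is the label $x=y\land C'(y)$. The concept $\forall R.C$ is dual. Concept inclusions and assertions then become sentences of $\Creg$.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:nf}}\label{ap:nf}

Let $m\ge1$ be a common multiple of the moduli in $\beta$ which is at least as large as all its thresholds. For quantifier-free $\theta$, the number of $v$ with $\theta(u,v)$ is $\sum_{\lambda\models\theta}\deg_\lambda(u)$, plus $1$ if $\theta(u,u)$ holds. So $\st(u)$ determines whether $\mathsf Qy\,\theta$ holds at $u$, when $\mathsf Q$ is $\exists$ or a quantifier of $\beta$. Hence each condition recorded below only restricts the star types which may occur. At the end, $\Omega$ is the set of star types over the final vocabulary which meet all recorded conditions.

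We eliminate quantifiers and path formulas from the inside out. By symmetry, we describe the case where the free variable is $x$. A subformula $\mathsf Qy\,\theta$ with $\theta$ quantifier-free is replaced by $Z(x)$ for a fresh unary symbol $Z$, and we record $\forall x\,(Z(x)\leftrightarrow\mathsf Qy\,\theta)$.

Now consider a subformula $\langle\mathcal A\rangle(x)$ whose labels $\theta_{pq}$ are quantifier-free. Let $Y_q$ be the set which it would define if $q$ were the initial state. Take a fresh unary symbol $Z_q$ for each state. Record $\forall x\,Z_q(x)$ for final $q$, and
\[
\forall x\,\bigl(\exists y\,(\theta_{pq}(x,y)\land Z_q(y))\to Z_p(x)\bigr)
\]
for all $p,q$. These conditions force $Y_q\subseteq Z_q$. Add the states of $\mathcal A$ to $Q$ as new elements, and put $\delta_{pq}=\theta_{pq}(x,y)\land Z_q(y)$. Let $\tau_q$ be true for final $q$, and $\neg Z_q(x)$ otherwise. Between states of different automata, $\delta_{pq}$ is false.

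If $u\in Z_p$, then every vertex $(v,q)$ reachable from $(u,p)$ has $v\in Z_q$, and is therefore a target only if $q$ is final. So groundedness forces $Z_p\subseteq Y_p$. Conversely, if $Z_q=Y_q$ for all $q$, then the recorded conditions hold and every vertex with a state of $\mathcal A$ reaches a target. We may thus replace $\langle\mathcal A\rangle(x)$ by $Z_{q_0}(x)$, where $q_0$ is the initial state.

In the end $\beta$ has become a quantifier-free formula $\beta^*(x,y)$. Every $\mcC$-structure has exactly one expansion which meets the requirements imposed so far, and in this expansion $\beta^*$ has the truth value of $\beta$ at every pair. Recording $\forall x\,\beta^*(x,x)$ completes the construction. \qed

\subsection{Proof of Lemma~\ref{lem:forest}}\label{ap:forest}

Let $S$ be a fresh binary symbol. In $\Creg$ we can say that $S$ is a partial function, that every element reaches along $S$ an element outside its domain, and that two distinct elements are adjacent in the Gaifman graph of the $\mcC$-reduct iff $S$ relates them in some direction. Such an $S$ exists iff this graph is a forest, that is, iff it has tree-width at most $1$. In that case $S$ is the parent relation for some choice of roots.

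Label each element by its $1$-type over $\mcC$ and by the $2$-type which it forms with its parent, if there is one. These labels are definable in $C^2$. A subset of a binary relation of $\mcC$ is coded by three sets of elements: those carrying a loop of the subset, and the lower ends of its upward pairs and of its downward pairs. So $\alpha$ translates into a $\CMS$-sentence about the labeled rooted forest.

Courcelle's recognizability theorem~\cite{Cou90,CE} gives the following for such a sentence. One can compute a finite commutative monoid $\mathbb M$, a map $g_\ell\colon\mathbb M\to\mathbb M$ for each label $\ell$, and a set $\mathbb M_{\mathrm{acc}}\subseteq\mathbb M$. Define the value of a vertex with label $\ell$ by applying $g_\ell$ to the product of the values of its children. Then the sentence holds iff the product of the values of the roots lies in $\mathbb M_{\mathrm{acc}}$. (The product corresponds to the disjoint union of forests, and $g_\ell$ to adding a root.)

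Choose $m\ge1$ with $\xi^m=\xi^{2m}$ for all $\xi\in\mathbb M$. A product in $\mathbb M$ then depends only on the $\sim$-classes of the multiplicities of its factors. Take a fresh unary symbol for each element of $\mathbb M$, and require these relations to partition the universe. The rule at each vertex and the condition on the roots are now expressible with threshold and modulo quantifiers in two variables. Let $\beta_\alpha$ be the conjunction of all these requirements. \qed

\end{document}
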